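\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Non-symmetric Diffusion Processes with Ricci Curvature Bounded Below: Sector Condition, Compactness and Non-RCD Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
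We study diffusions $\Delta+Z$ satisfying the Bakry--\'Emery condition with parameters $K$ and $N<\infty$, where $Z$ is an arbitrary vector field, and their analogues on compact geodesic spaces. We prove that the curvature-dimension bound alone implies the sector condition, with constant $\sqrt N$. We characterize these diffusions as non-symmetric Dirichlet forms with a weak Bochner inequality and show that they form a compact class under a diameter bound: laws, forms and complex eigenvalues converge along a subsequence. The symmetric members of the class are exactly the compact RCD$^*(K,N)$ spaces. However, there are limits of smooth members whose underlying metric space satisfies CD$(K',\infty)$ for no $K'$ and no measure of full support.
\end{abstract}

{\footnotesize\noindent{\it Mathematics Subject Classification.} 60F17, 31C25, 53C23.\\
{\it Key Words and Phrases.} Non-symmetric diffusions, Bakry--\'Emery condition, sector condition, Gromov--Hausdorff convergence.}

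\tableofcontents

\section{Introduction}
\subsection{Motivation and Overview}
The aim of this paper is to describe the limits of non-symmetric diffusions when only their own curvature is controlled. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $\ell$ and let $L=\Delta+Z$. Put $\Ric_Z:=\Ric-\nabla^sZ$, where $\nabla^sZ$ is the symmetric part of $\nabla Z$. For $N>\ell$, the curvature-dimension condition of Bakry and \'Emery reads
\begin{equation}\label{smooth}
\Ric^N_Z:=\Ric_Z-\frac{Z\otimes Z}{N-\ell}\ge Kg.
\end{equation}

If $Z$ is a gradient, sequences satisfying \eqref{smooth} are well understood. Spectral convergence goes back to Fukaya \cite{F} and Cheeger--Colding \cite{CC}. The limits belong to the class of RCD spaces, which can be characterized by a weak Bochner inequality (Ambrosio--Gigli--Savar\'e \cite{AGS15}, Erbar--Kuwada--Sturm \cite{EKS}). On this class the Cheeger energies converge (Gigli--Mondino--Savar\'e \cite{GMS}), and so do the Brownian motions (Suzuki \cite{S1}).

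There are two approaches to general drifts. The first puts the curvature bound on the space and regards the drift as a perturbation. In this way Suzuki \cite{S2} constructed non-symmetric diffusions on RCD spaces and proved their convergence, assuming that the drifts and their divergences are uniformly bounded and converge strongly. The second puts the bound on the operator, as in \eqref{smooth}. Wang \cite{W} characterized \eqref{smooth} by semigroup inequalities. Ketterer \cite{Ke} characterized it by optimal transport and proved Gromov--Hausdorff precompactness of the underlying spaces. These results do not identify a limit operator.

Three difficulties arise in the second approach. The drifts need not be bounded. The invariant measure is not explicit and has no a priori curvature bound, so \cite{GMS} does not apply to the symmetric parts. Finally, the theory of non-symmetric Dirichlet forms \cite{MR} and of their convergence \cite{Hi} rests on the sector condition, which is usually derived from bounds on the drift.

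We show that no control of the drift is needed. The dimension term in \eqref{smooth} forces a uniform sector condition, and this leads to a compact class of non-symmetric Dirichlet forms. One might hope that the underlying spaces become RCD after a change of measure, which would bring the second approach back to the setting of the first. We prove that this is false.

\subsection{Main Results}
Throughout, $K\in\R$, $N\in(1,\infty)$ and $I_a(t):=\int_0^te^{as}ds$. We write $|Df|$ for the asymptotic Lipschitz constant. Further notation is collected in Section \ref{sec:pre}. The following definition involves no reference measure, no vector field and no bilinear form.

\begin{defn}\label{def}
Let $(X,d)$ be a compact geodesic space and let $P=\{P_t\}_{t\ge0}$ be a conservative Feller semigroup on $C(X)$ with generator $L$. We call $\X=(X,d,P)$ a {\it BE$(K,N)$ diffusion} if, for all $t>0$ and $f\in\Lip(X)$, we have $P_tf\in\Lip(X)\cap\D(L)$ and, everywhere on $X$,
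\begin{align}
|DP_tf|^2+\frac2NI_{-2K}(t)(LP_tf)^2&\le e^{-2Kt}P_t(|Df|^2),\label{G}\\
2I_{2K}(t)|DP_tf|^2\le P_t(f^2)-(P_tf)^2&\le2I_{-2K}(t)P_t(|Df|^2).\label{V}
\end{align}
\end{defn}

For $L=\Delta+Z$ on a closed manifold this is equivalent to \eqref{smooth}, by \cite[Theorem 1.1]{W} and approximation of Lipschitz functions by smooth ones. Our first theorem gives the equivalent description by Dirichlet forms.

\begin{thm}\label{thm:form}
A BE$(K,N)$ diffusion has a unique invariant probability measure $m$. This measure has full support and is doubling, and $(X,d,m)$ is infinitesimally Hilbertian and has the Sobolev-to-Lipschitz property. The semigroup is associated with a regular strongly local Dirichlet form $(\E,W^{1,2})$ on $L^2(m)$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] $\E(f,f)=\int|\nabla f|^2dm$ for $f\in W^{1,2}$.
\item[{\rm(b)}] $\E(fg,h)=\E(f,gh)+\E(g,fh)-2\int h\la\nabla f,\nabla g\ra dm$ for $f,g,h\in W^{1,2}\cap L^\infty$.
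\item[{\rm(c)}] If $f\in\D(L)$, $Lf\in W^{1,2}$, $0\le\phi\in\D(\hat L)$ and $\phi,\hat L\phi\in L^\infty$, then
\[
\frac12\int\hat L\phi\,|\nabla f|^2dm-\int\phi\la\nabla f,\nabla Lf\ra dm\ge\int\phi\Bigl(K|\nabla f|^2+\frac{(Lf)^2}N\Bigr)dm.
\]
\end{itemize}
Conversely, let $(X,d)$ be compact and geodesic, and let $m$ be a probability measure of full support such that $(X,d,m)$ is infinitesimally Hilbertian and has the Sobolev-to-Lipschitz property. Then every Dirichlet form $(\E,W^{1,2})$ satisfying {\rm(a)--(c)} comes from a BE$(K,N)$ diffusion. In particular, the symmetric BE$(K,N)$ diffusions are exactly the heat flows on compact RCD$^*(K,N)$ spaces.
\end{thm}

Write $\E_\alpha(f,g):=\E(f,g)+\alpha(f,g)_{L^2}$ and $K^-:=\max\{-K,0\}$.

\begin{thm}[Sector condition]\label{thm:sector}
For every BE$(K,N)$ diffusion and every $\alpha\ge\omega:=\frac{NK^-}{2(N-1)}$,
\begin{equation}\label{sector}
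\E_\alpha(f,g)^2\le N\,\E_\alpha(f,f)\,\E_\alpha(g,g),\qquad f,g\in W^{1,2}.
\end{equation}
\end{thm}

We say that $\X_n=(X_n,d_n,P^n)$ {\it converges} to $\X=(X,d,P)$ if all the spaces embed isometrically in a compact metric space $Y$ so that $X_n\to X$ in the Hausdorff distance and $P^n_tf(x_n)\to P_tf(x)$ whenever $f\in C(Y)$, $t\ge0$ and $X_n\ni x_n\to x$.

\begin{thm}[Compactness]\label{thm:cpt}
Every sequence of BE$(K,N)$ diffusions with uniformly bounded diameters has a subsequence converging to a BE$(K,N)$ diffusion. Along any convergent sequence of BE$(K,N)$ diffusions the following hold.
\begin{itemize}
\item[{\rm(i)}] $(X_n,d_n,m_n)\to(X,d,m)$ in the measured Gromov--Hausdorff sense.
\item[{\rm(ii)}] If $x_n\to x$, the laws $\mathbb P_n^{x_n}$ converge weakly to $\mathbb P^x$ on $C([0,\infty);Y)$. If probability densities $\phi_n$ converge to $\phi$ weakly in $L^2$, the laws of the dual processes with initial distributions $\phi_nm_n$ converge weakly as well.
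\item[{\rm(iii)}] The Cheeger energies converge in the sense of Mosco. If $f_n\to f$ strongly and $g_n\to g$ weakly in $W^{1,2}$, then $\E_n(f_n,g_n)\to\E(f,g)$ and $\E_n(g_n,f_n)\to\E(g,f)$.
\item[{\rm(iv)}] The spectra are discrete. If $U\subset\mathbb C$ is bounded and open and $\partial U$ contains no eigenvalue of $L$, then for large $n$ the operators $L_n$ and $L$ have the same number of eigenvalues in $U$, counted with algebraic multiplicity.
\end{itemize}
\end{thm}

The last theorem shows that RCD spaces do not suffice to describe these limits, even near a round sphere.

\begin{thm}[Non-RCD limits]\label{thm:ex}
Let $2\le\ell<N$ and suppose that $(M,g,Z)$ satisfies \eqref{smooth} strictly. Then the diffusion generated by $\Delta+Z$ is the limit, as $\e\to0$, of BE$(K,N)$ diffusions $(M,d^\e,P^\e)$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] Each of them is a limit of smooth diffusions on $M$ satisfying \eqref{smooth}.
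\item[{\rm(ii)}] $d^\e$ is induced by a continuous Riemannian metric that is smooth outside one point.
\item[{\rm(iii)}] There are no $K'\in\R$ and no finite measure $\mu$ of full support such that $(M,d^\e,\mu)$ satisfies {\rm CD}$(K',\infty)$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] To our knowledge, Theorem \ref{thm:sector} is new even for closed manifolds. The linear growth in $N$ in \eqref{sector} is optimal. Theorems \ref{thm:sector} and \ref{thm:cpt} both fail for $N=\infty$ (Example \ref{exa}).
\item[(ii)] Let $K\ge0$ and let $\Delta_m$ generate the symmetric part of $\E$. Applying \eqref{sector} to $(\alpha-L)^{-1}f$ and $(\alpha-\Delta_m)^{-1}f$ gives $(f,(\alpha-L)^{-1}f)\ge N^{-1}(f,(\alpha-\Delta_m)^{-1}f)$ for $\alpha>0$. Thus irreversibility lowers asymptotic variances by at most the factor $N$.
\item[(iii)] Only compact spaces are treated. By (b), the antisymmetric part of $\E$ obeys the Leibniz rule of a derivation, but we do not claim that it is given by an integrable vector field.
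\end{itemize}
\end{rem}

\subsection{Organization of the Paper}
Section \ref{sec:pre} fixes notation and recalls known facts. Section \ref{sec:sec} proves an abstract form of the sector condition. Section \ref{sec:ker} derives kernel estimates and constructs the invariant measure. Theorems \ref{thm:form} and \ref{thm:sector} are proved in Section \ref{sec:form}, and Theorem \ref{thm:cpt} in Section \ref{sec:cpt}. Section \ref{sec:ex} contains examples and the proof of Theorem \ref{thm:ex}.

\section{Notation \& Preliminary Results}\label{sec:pre}
\subsection{Cheeger Energy}
For $f\in\Lip(X)$, the function $|Df|(x):=\inf_{r>0}\Lip(f|_{B_r(x)})$ is upper semicontinuous. Since $X$ is geodesic, $\Lip(f)=\sup|Df|$. For continuous $g\ge0$, we have $|Df|\le g$ if and only if $|f(\gamma_1)-f(\gamma_0)|\le\int_\gamma g\,ds$ for all Lipschitz curves $\gamma$.

Let $m$ be a probability measure of full support. We write $|\nabla f|$ for the minimal weak upper gradient. We put $\Ch(f):=\int|\nabla f|^2dm$ on $W^{1,2}=W^{1,2}(X,d,m)$, without the customary factor $1/2$, and $\Ch:=\infty$ elsewhere in $L^2(m)$. Besides locality, the chain rule and $|\nabla f|\le|Df|$, we use two facts from \cite{AGS13,AGS14}.
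\begin{itemize}
\item[(C1)] For $f\in W^{1,2}$ there are Lipschitz functions $f_j$ with $f_j\to f$ and $|Df_j|\to|\nabla f|$ in $L^2$.
\item[(C2)] If $f_j\to f$ in $L^2$ and $\sup_j\Ch(f_j)<\infty$, then $f\in W^{1,2}$ and $\int h|\nabla f|^2dm\le\liminf_j\int h|\nabla f_j|^2dm$ for $0\le h\in L^\infty$.
\end{itemize}
The space is {\it infinitesimally Hilbertian} if $\Ch$ is quadratic. Then $\la\nabla f,\nabla g\ra$ is defined by polarization, and $\Lip(X)$ is dense in $W^{1,2}$. The {\it Sobolev-to-Lipschitz property} means that every $f\in W^{1,2}$ with $|\nabla f|\le1$ has a $1$-Lipschitz version.

\subsection{Dirichlet Forms and RCD Spaces}
We follow \cite[Chapter I]{MR}. A coercive closed form $\E$ has analytic semigroups $P_t$ and $\hat P_t=P_t^*$ on $L^2(m)$. Their generators $L,\hat L$ satisfy $\E(f,g)=-(Lf,g)=-(f,\hat Lg)$ on the respective domains. The form is a Dirichlet form if and only if both semigroups are sub-Markovian. We use the same letter for a Feller generator and for its $L^2$-extension.

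A compact geodesic space with a probability measure of full support is RCD$^*(K,N)$ if and only if it is infinitesimally Hilbertian, has the Sobolev-to-Lipschitz property, and $\Ch$ satisfies (c) of Theorem \ref{thm:form} \cite{EKS}. For the entropy convexity condition CD$(K,\infty)$, which is weaker, see \cite{V}.

\subsection{Convergence of Functions}
Let $X_n\to X$ inside $Y$ and $m_n\to m$ weakly. Functions $f_n\in C(X_n)$ converge {\it uniformly} to $f\in C(X)$ if $f_n(x_n)\to f(x)$ whenever $x_n\to x$. As in \cite{GMS}, $f_n\to f$ {\it weakly in $L^2$} if the norms are bounded and $\int f_n\psi\,dm_n\to\int f\psi\,dm$ for all $\psi\in C(Y)$. The convergence is {\it strong} if also $\|f_n\|_2\to\|f\|_2$. Uniform convergence implies strong convergence. Inner products of a weakly and a strongly convergent sequence converge.

Weak convergence in $W^{1,2}$ means weak $L^2$-convergence with $\sup_n\Ch_n(f_n)<\infty$. Strong convergence in $W^{1,2}$ means strong $L^2$-convergence with $\Ch_n(f_n)\to\Ch(f)<\infty$. Mosco convergence means that $\Ch(f)\le\liminf_n\Ch_n(f_n)$ along weakly $L^2$-convergent sequences, and that every $f\in W^{1,2}$ is a strong $W^{1,2}$-limit.

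\section{Curvature-Dimension Bounds and the Sector Condition}\label{sec:sec}
The result of this section holds for any contraction semigroup on a Hilbert space. No locality and no a priori sectoriality are assumed.

\begin{prop}\label{prop:op}
Let $-T$ generate a strongly continuous contraction semigroup on a complex Hilbert space. Suppose that
\begin{equation}\label{int}
\Re(T^2f,f)+\|Tf\|^2\ge2K\Re(Tf,f)+\frac2N\|Tf\|^2,\qquad f\in\D(T^2).
\end{equation}
Then $|\Im(Tf,f)|\le\sqrt{N-1}\,\bigl(\Re(Tf,f)+\omega\|f\|^2\bigr)$ for all $f\in\D(T)$.
\end{prop}

For $K=0$ and $N=2$ this corresponds to Kato's theorem that the square root of a maximal accretive operator is sectorial of angle $\pi/4$ \cite{Ka1}. The last step below is the operator version of the classical simultaneous diagonalization of two Hermitian forms.

\begin{proof}
For an operator $A$ put $Q_A(f):=\Re(A^2f,f)+(1-\frac2N)\|Af\|^2$. For real $\alpha$,
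\begin{equation}\label{shift}
Q_{A+\alpha}(f)=Q_A(f)+2\Bigl(1-\frac1N\Bigr)\bigl(2\alpha\Re(Af,f)+\alpha^2\|f\|^2\bigr).
\end{equation}
Fix $\alpha>\omega$. Since $4\alpha(1-\frac1N)\ge2K^-$, \eqref{int} and \eqref{shift} give $Q_{T+\alpha}\ge0$. The operator $R:=(T+\alpha)^{-1}$ is bounded and accretive, and
\[
Q_R(v)=Q_{T+\alpha}(R^2v)\ge0\qquad\text{for all }v.
\]
By \eqref{shift} again, $A:=R+\delta$ satisfies $Q_A\ge0$ for $\delta>0$.

Write $A=S+iB$ with $S,B$ bounded and self-adjoint, so that $S\ge\delta$. Then
\[
0\le\tfrac12Q_A(v)=\Re(Av,Sv)-\tfrac1N\|Av\|^2.
\]
Let $\kappa$ belong to the spectrum of $S^{-1/2}BS^{-1/2}$. The self-adjoint operator $B-\kappa S$ is not invertible, so there are $v_j$ with $\|Sv_j\|=1$ and $(B-\kappa S)v_j\to0$. Then $Av_j=(1+i\kappa)Sv_j+o(1)$, and the last inequality yields $1+\kappa^2\le N$. Hence $|(Bv,v)|\le\sqrt{N-1}\,(Sv,v)$ for all $v$. Let $\delta\to0$, take $v=(T+\alpha)f$, and let $\alpha\downarrow\omega$.
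\end{proof}

\section{Kernel Estimates and the Invariant Measure}\label{sec:ker}
Let $\X$ be a BE$(K,N)$ diffusion with transition kernel $P_t(x,\cdot)$. In Sections \ref{sec:ker}--\ref{sec:cpt}, the positive constants $c,C$ depend only on $K$, $N$ and an upper bound for the diameter, and may change from line to line.

\begin{lem}\label{lem:basic}
Let $0<t\le1$, let $\phi$ be bounded and Borel, and let $f$ be Lipschitz. Then
\begin{itemize}
\item[{\rm(i)}] $\Lip(P_t\phi)\le Ct^{-1/2}\|\phi\|_\infty$, and $\|L^kP_t\phi\|_\infty\le Ct^{-k}\|\phi\|_\infty$ for $k=1,2$;
\item[{\rm(ii)}] $\Lip(P_tf)\le e^{-Kt}\Lip(f)$ and $\|P_tf-f\|_\infty\le C\sqrt t\,\Lip(f)$;
\item[{\rm(iii)}] $\int d(x,y)^4P_t(x,dy)\le Ct^2$ for all $x$.
\end{itemize}
\end{lem}
\begin{proof}
The first inequality in \eqref{V} bounds the total variation of $P_t(x,\cdot)-P_t(y,\cdot)$ by $Cd(x,y)/\sqrt t$. Inequality \eqref{G} gives $\Lip(P_tf)\le e^{-Kt}\Lip(f)$ and $\|LP_tf\|_\infty\le Ct^{-1/2}\Lip(f)$. Now (i) follows from the semigroup property and (ii) by integration in $t$.

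For (iii) let $\rho=d(x,\cdot)$. By (ii), $P_t\rho(x)\le C\sqrt t$. The second inequality in \eqref{V}, applied to $\rho$, gives $P_t(\rho^2)(x)\le Ct$. Applied to $\rho^2$, for which $|D\rho^2|\le2\rho$, it gives the claim.
\end{proof}

The next lemma is a log-Harnack inequality. We discretize the interpolation used in the smooth case in \cite{W}, because no chain rule is available yet.

\begin{lem}\label{lem:har}
For $0<t\le1$, $x,y\in X$ and bounded Borel $f\ge1$,
\[
P_t\log f(x)\le\log P_tf(y)+Cd(x,y)^2/t.
\]
\end{lem}
\begin{proof}
By approximation in $L^1(P_t(x,\cdot)+P_t(y,\cdot))$ we may assume that $f$ is Lipschitz. For $0\le s\le t$ put
\[
F_s:=P_{t-s}f,\qquad u_s:=P_s\log F_s,\qquad G_s:=P_s(|D\log F_s|^2).
\]
The constants in $O(\cdot)$ may depend on $f,x,y,t$, but not on $s$ or on the step $h$. The functions $F_s\ge1$ are uniformly Lipschitz. Hence $\Lip(G_s)=O(s^{-1/2})$ by Lemma \ref{lem:basic}(i), and $|Du_s|^2\le CG_s$ by \eqref{G}.

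For $a,b\ge1$, Taylor's formula gives
\[
\log a\le\log b+\frac{a-b}b-\frac{(a-b)^2}{2b^2}+\frac{|a-b|^3}3.
\]
Take $a=F_{s+h}(z')$ and $b=F_s(z)=P_hF_{s+h}(z)$, and integrate against $P_h(z,dz')$. The linear term vanishes. The cubic term is $O(h^{3/2})$ by Lemma \ref{lem:basic}(ii) and (iii). Estimating the quadratic term by \eqref{V}, we get
\[
P_h\log F_{s+h}\le\log F_s-ch|D\log F_s|^2+O(h^{3/2}).
\]
Applying $P_s$ gives $u_{s+h}\le u_s-chG_s+O(h^{3/2})$.

Let $\gamma:[0,t]\to X$ be a geodesic from $y$ to $x$ with speed $v=d(x,y)/t$. If $s\ge h$, then $G_s\le G_s(\gamma_{s+h})+O(\sqrt h)$ on $\gamma([s,s+h])$. By Young's inequality, with the same $c$ as above,
\[
u_s(\gamma_{s+h})-u_s(\gamma_s)\le chG_s(\gamma_{s+h})+Chv^2+O(h^{3/2}).
\]
Thus $u_{s+h}(\gamma_{s+h})-u_s(\gamma_s)\le Chv^2+O(h^{3/2})$. For $s=0$ this difference is at most $O(h)$. Take $h=t/k$, sum over $s=0,h,\dots,t-h$, and let $k\to\infty$.
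\end{proof}

\begin{prop}\label{prop:m}
There is a unique invariant probability measure $m$, and $P_t(x,\cdot)\ll m$ for $t>0$. There is $\nu>2$, depending only on $K$, $N$ and the diameter bound, such that for $r,t\in(0,1]$ and Borel sets $\Omega$,
\begin{gather}
m(B_{2r}(x))\le Cm(B_r(x)),\qquad m(B_r(x))\ge cr^\nu,\label{vol}\\
m(\Omega)\le ct^{\nu/2}\quad\Longrightarrow\quad\sup_xP_t(x,\Omega)\le\tfrac14.\label{small}
\end{gather}
\end{prop}
\begin{proof}
Lemma \ref{lem:har} with $f=1+\lambda\mathbf 1_\Omega$ gives
\begin{equation}\label{set}
P_t(x,\Omega)\log(1+\lambda)\le\log\bigl(1+\lambda P_t(y,\Omega)\bigr)+Cd(x,y)^2/t.
\end{equation}
Letting $\lambda\to\infty$, we see that the measures $P_t(x,\cdot)$, $x\in X$, are mutually equivalent. So every invariant probability measure is equivalent to them. An invariant measure exists by the Krylov--Bogolyubov theorem. It is unique because distinct ergodic measures are mutually singular.

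Suppose that $P_t(x,\Omega)\ge1/4$ and $d(x,y)\le R\sqrt t$. Choosing $\lambda$ with $\log(1+\lambda)=4(CR^2+\log2)$ in \eqref{set}, we get $P_t(y,\Omega)\ge c_R:=1/\lambda$. Integration in $y$ and invariance give
\begin{equation}\label{key}
P_t(x,\Omega)\ge\tfrac14\quad\Longrightarrow\quad m(\Omega)\ge c_R\,m(B_{R\sqrt t}(x)).
\end{equation}
By Lemma \ref{lem:basic}(iii), the hypothesis holds for $\Omega=B_r(x)$ and $t=cr^2$. Taking $R\sqrt t=2r$ gives the doubling property. Taking $r=1$ and $R\sqrt t$ larger than the diameter gives $m(B_1(x))\ge c$. Iteration of doubling then proves \eqref{vol}. Finally, \eqref{small} follows from \eqref{key} with $R=1$ and \eqref{vol}.
\end{proof}

\section{Construction of Non-symmetric Dirichlet Forms}\label{sec:form}
\subsection{From the Semigroup to the Form}
The semigroup extends to a strongly continuous contraction semigroup on $L^p(m)$, $1\le p<\infty$. Its adjoint $\hat P_t$ is Markovian because $m$ is invariant.

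\begin{proof}[Proof of Theorem \ref{thm:sector} and of the first part of Theorem \ref{thm:form}]
{\it The symmetric part.} Let $f\in W^{1,2}$ and take $f_j$ as in (C1). Integrate \eqref{G} and \eqref{V} for $f_j$ against $0\le h\in L^\infty$, and use (C2) and the closedness of $L$. It follows that $P_tf\in W^{1,2}\cap\D(L)$, and that \eqref{G} and \eqref{V} hold $m$-a.e.\ with $|\nabla\cdot|$ in place of $|D\cdot|$. We call these the {\it relaxed} inequalities. By density, the first inequality of the relaxed \eqref{V} holds for all $f\in L^2$. Integration gives
\begin{equation}\label{two}
2I_{2K}(t)\Ch(P_tf)\le\|f\|_2^2-\|P_tf\|_2^2\le2I_{-2K}(t)\Ch(f),\qquad f\in L^2.
\end{equation}
Since $\Ch$ is lower semicontinuous, we obtain
\[
\Ch(f)=\lim_{t\to0}\Ch(P_tf)=\lim_{t\to0}\frac{\|f\|_2^2-\|P_tf\|_2^2}{2t}\in[0,\infty].
\]
Hence $\Ch$ is quadratic, and $\Ch(f)=-(Lf,f)$ on $\D(L)$. Moreover $P_tf\to f$ in $W^{1,2}$ for $f\in W^{1,2}$, so $\D(L)$ is dense in $W^{1,2}$. From the relaxed \eqref{G} and \eqref{two} we also get, for $t\le1$,
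\begin{equation}\label{time}
\|P_tf-f\|_2\le C\sqrt{t\,\Ch(f)},\qquad\|LP_tf\|_2\le Ct^{-1}\|f\|_2.
\end{equation}

{\it The sector condition.} For $f\in\D(L^2)$, integrate the relaxed \eqref{G} over $X$, write $\Ch(P_tf)=-(LP_tf,P_tf)$, and differentiate at $t=0$. The result is \eqref{int} for $T=-L$ and real $f$. It extends to complex $f$ by adding the inequalities for the real and imaginary parts.

Put $\E(f,g):=-(Lf,g)$ on $\D(L)$. Apply Proposition \ref{prop:op} to $sf+is^{-1}g$ and optimize in $s>0$. For $\alpha>\omega$ this gives
\[
\tfrac12|\E(f,g)-\E(g,f)|\le\sqrt{N-1}\;\E_\alpha(f,f)^{1/2}\E_\alpha(g,g)^{1/2}.
\]
So $\E$ extends continuously to $W^{1,2}$ and satisfies (a). Equip $W^{1,2}$ with the Hilbert norm $\E_\alpha(f,f)^{1/2}$. Then $\E_\alpha$ is represented by $1+J$, where $J$ is skew-adjoint and $\|J\|^2\le N-1$. Since $\|(1+J)f\|^2=\|f\|^2+\|Jf\|^2$, we obtain \eqref{sector}. The case $\alpha=\omega$ follows by continuity.

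Thus $\E$ is a coercive closed form. Its generator extends $L$ and therefore equals $L$. It is a Dirichlet form because $P$ and $\hat P$ are Markovian, and it is regular because $\Lip(X)$ is dense in $W^{1,2}$ and in $C(X)$.

{\it The Leibniz rule and locality.} Let $f,h\in W^{1,2}\cap L^\infty$. We have
\[
P_t(f^2)-f^2=2f(P_tf-f)+(P_tf-f)^2+\bigl(P_t(f^2)-(P_tf)^2\bigr).
\]
Multiply by $h/t$, integrate, and let $t\to0$. For $u,v\in W^{1,2}$,
\[
t^{-1}(u-P_tu,v)=\E\Bigl(t^{-1}\int_0^tP_su\,ds,\,v\Bigr)\to\E(u,v).
\]
Next, $\|P_tf-f\|_2^2=o(t)$, by \eqref{time} and the density of $\D(L)$. Finally, the relaxed \eqref{V} squeezes $t^{-1}(P_t(f^2)-(P_tf)^2)$ between two functions that converge to $2|\nabla f|^2$ in $L^1$. We obtain $\E(f^2,h)=2\E(f,fh)-2\int h|\nabla f|^2dm$, and (b) follows by polarization.

If $f,g$ are bounded and have disjoint supports, apply (b) with a Lipschitz $h$ equal to $0$ on ${\rm supp}f$ and to $1$ on ${\rm supp}\,g$. This gives $\E(f,g)=0$, and truncation removes the boundedness. Since $\E(1,\cdot)=\E(\cdot,1)=0$, the form is strongly local.

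{\it The Bochner inequality.} Let $f,\phi$ be as in (c). Then $t\mapsto P_tf$ is $C^1$ with values in $W^{1,2}$, and $t^{-1}(\hat P_t\phi-\phi)\to\hat L\phi$ weakly$^*$ in $L^\infty$. Integrate the relaxed \eqref{G} against $\phi$ and differentiate at $t=0$. This is (c).

{\it Smoothing and the Sobolev-to-Lipschitz property.} Suppose that $f\in W^{1,2}$ vanishes outside a set $\Omega$ as in \eqref{small}. Then $(P_tf)^2\le\frac14P_t(f^2)$ by the Cauchy--Schwarz inequality, and \eqref{two} gives $\|f\|_2^2\le Ct\,\Ch(f)$. For general $f$, apply this to $(|f|-\lambda)^+$ with $\lambda=\|f\|_1/(ct^{\nu/2})$. Since $f^2\le((|f|-\lambda)^+)^2+2\lambda|f|$, we get the Nash inequality
\[
\|f\|_2^2\le Ct\,\Ch(f)+Ct^{-\nu/2}\|f\|_1^2,\qquad0<t\le1.
\]
Both $P$ and $\hat P$ are $L^1$-contractions, and along both the derivative of $\|\cdot\|_2^2$ is $-2\Ch$. Nash's argument (see \cite{CKS}) therefore bounds their norms from $L^1$ to $L^2$ by $Ct^{-\nu/4}$. By duality and Lemma \ref{lem:basic}(i),
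\begin{equation}\label{ultra}
\|P_tf\|_\infty+\Lip(P_tf)\le Ct^{-(\nu+1)/2}\|f\|_1,\qquad0<t\le1.
\end{equation}
Now let $|\nabla f|\le1$ and take $f_j$ as in (C1). By \eqref{ultra}, $P_tf_j\to P_tf$ and $P_t(|Df_j|^2)\to P_t(|\nabla f|^2)\le1$ uniformly. Thus \eqref{G} gives $\Lip(P_tf)\le e^{-Kt}$. Letting $t\to0$ shows that $f$ has a $1$-Lipschitz version.
\end{proof}

\subsection{From the Form to the Semigroup}
The argument adapts the symmetric case of \cite{AGS15,EKS}, with test functions evolving by the dual semigroup.

\begin{proof}[Proof of the second part of Theorem \ref{thm:form}]
Taking $f=g=1$ in (b) gives $\E(1,\cdot)=0$, and then $\E(\cdot,1)=0$ by (a). So $P_t1=\hat P_t1=1$.

Let $\phi=\e^{-1}\int_0^\e\hat P_s\psi\,ds$ with $0\le\psi\in L^\infty$. Every $\hat P_s\phi$ is admissible in (c). For $f\in L^\infty$ and $0\le s<t$ put
\[
\Phi(s):=\int\hat P_s\phi\,|\nabla P_{t-s}f|^2dm,\qquad\Psi(s):=\int\hat P_s\phi\,(P_{t-s}f)^2dm.
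\]
These functions are $C^1$ by analyticity. If $f\in W^{1,2}$, then $\Phi$ is continuous up to $s=t$. Property (b) gives $\Psi'=2\Phi$. Property (c) and Jensen's inequality give
\[
\Phi'\ge2K\Phi+\frac2N\int\phi\,(LP_tf)^2dm.
\]
Integrate in $s$ and let $\e\to0$. We obtain the relaxed \eqref{G} and \eqref{V} for Lipschitz $f$, and the first inequality of the relaxed \eqref{V} for all $f\in L^\infty$.

By the Sobolev-to-Lipschitz property, $\Lip(P_tf)\le Ct^{-1/2}\|f\|_\infty$ for $t\le1$. For Lipschitz $f$, we have $\|LP_tf\|_\infty\le Ct^{-1/2}\Lip(f)$, and $LP_tf=P_{t/2}LP_{t/2}f$ is continuous. Hence $P$ is a Feller semigroup, it maps bounded Borel functions to continuous ones, and $P_tf$ lies in the domain of its generator on $C(X)$.

All terms of \eqref{G} and \eqref{V} other than $|DP_tf|$ are now continuous. It remains to show that $|\nabla u|\le g$ a.e., with $u$ Lipschitz and $g$ continuous, implies $|Du|\le g$. Let $\Lambda>\sup_{B_{2r}(x)}g$ and
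\[
w:=\min\bigl\{|u-u(x)|,\ \Lambda(2r-d(x,\cdot))^+\bigr\}.
\]
Then $|\nabla w|\le\Lambda$, so $w$ is $\Lambda$-Lipschitz. Since $w(x)=0$, this forces $|u(y)-u(x)|\le\Lambda d(x,y)$ for $d(x,y)<r$. As $x$ and $r$ are arbitrary, $|Du|\le g$.

If $\E$ is symmetric, then $\E=\Ch$ and (b) is automatic. The last assertion follows from the characterization recalled in Section \ref{sec:pre}.
\end{proof}

\section{Tightness and Convergence}\label{sec:cpt}
\subsection{Existence of the Limit}
\begin{proof}[Proof of the first assertion of Theorem \ref{thm:cpt}]
By \eqref{vol} and Gromov's theorem, we may assume that $X_n\to X$ inside a compact space $Y$. The space $X$ is geodesic. For $f\in\Lip(Y)$, Lemma \ref{lem:basic}(ii) shows that the functions $(t,x)\mapsto P^n_tf(x)$ are equicontinuous on bounded time intervals. A diagonal argument gives a subsequence along which $P^n_tf$ converges uniformly to a function $P_tf\in C(X)$, for all $f\in C(Y)$ and $t\ge0$.

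Each functional $f\mapsto P_tf(x)$ is a probability measure supported in $X$. By contractivity, if $f_n\to f$ uniformly then $P^n_tf_n\to P_tf$ uniformly. So $P$ is a semigroup. It is Feller because Lemma \ref{lem:basic}(ii) passes to the limit. The second time derivatives are uniformly bounded away from $t=0$ by Lemma \ref{lem:basic}(i). Hence $P_tf\in\D(L)$, and $L_nP^n_tf_n\to LP_tf$ uniformly for $t>0$.

Let $f\in\Lip(X)$, extended continuously to $Y$. Let $g\in C(Y)$ be positive with $g\ge|Df|$ on $X$. For $x\in X_n$ put
\[
f_n(x):=\inf\Bigl\{f(\gamma_0)+\int_\gamma g\,ds:\ \gamma\text{ a Lipschitz curve in }X_n,\ \gamma_1=x\Bigr\}.
\]
Then $f_n\le f$ and $|Df_n|\le g$. If $x_n\to x$, almost minimizing curves for $f_n(x_n)$ have bounded length, so they subconverge to a curve $\gamma$ in $X$ ending at $x$. Since $f(x)\le f(\gamma_0)+\int_\gamma g\,ds$ and the integral is lower semicontinuous, $\liminf_nf_n(x_n)\ge f(x)$. Thus $f_n\to f$ uniformly.

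Write \eqref{G} and \eqref{V} for $f_n$, with $g$ in place of $|Df_n|$. The second inequality of \eqref{V} passes to the limit directly. The other two have the form $|DP_t^nf_n|\le G_n$, where the $G_n$ are continuous and converge uniformly to some $G$. Integrating along geodesics of $X_n$ and passing to the limit gives $|DP_tf|\le G$. Finally, let $g$ decrease to the upper semicontinuous function $|Df|$ on $X$.
\end{proof}

\subsection{Convergence of Forms, Laws and Spectra}
Let $\X_n\to\X$ be BE$(K,N)$ diffusions. Every weak limit point of $\{m_n\}$ is invariant for $P$, so $m_n\to m$. This proves Theorem \ref{thm:cpt}(i).

\begin{lem}\label{lem:rel}
Let $f_n\to f$ weakly in $L^2$.
\begin{itemize}
\item[{\rm(i)}] If $\sup_n\Ch_n(f_n)<\infty$, the convergence is strong in $L^2$.
\item[{\rm(ii)}] For $t>0$, $P^n_tf_n\to P_tf$ and $\hat P^n_tf_n\to\hat P_tf$ strongly in $L^2$.
\end{itemize}
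\end{lem}
\begin{proof}
(i) By \eqref{ultra}, every subsequence has a further subsequence along which $P^n_sf_n$ converges uniformly to some $u_s$, for each $s=1/k$. By \eqref{time}, $\|f_n-P^n_sf_n\|_2\le C'\sqrt s$, hence also $\|f-u_s\|_2\le C'\sqrt s$. Thus $\limsup_n\|f_n\|_2\le\|f\|_2+2C'\sqrt s$, and we let $s\to0$.

(ii) Approximation by functions in $C(Y)$ shows that $P^n_t$ preserves strong convergence. By duality, $\hat P^n_tf_n\to\hat P_tf$ weakly. The adjoint of the second estimate in \eqref{time} bounds
\[
\Ch_n(\hat P^n_tf_n)=-(\hat L_n\hat P^n_tf_n,\hat P^n_tf_n),
\]
so the convergence is strong by (i). By duality again, $P^n_tf_n\to P_tf$ weakly, and this convergence is strong by \eqref{two} and (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}{\rm(ii)--(iv)}]
{\it Laws.} By Lemma \ref{lem:basic}(iii) and the Markov property, $\mathbb E_n^x[d(S_t,S_{t+h})^4]\le Ch^2$ for $h\le1$, where $S$ is the coordinate process. Kolmogorov's criterion gives continuous paths and tightness. The finite-dimensional distributions
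\[
P^n_{t_1}\bigl(f_1P^n_{t_2-t_1}(f_2\cdots)\bigr)(x_n),\qquad f_i\in C(Y),
\]
converge by induction, since $P^n_t$ preserves uniform convergence.

On $[0,T]$, the dual process with initial distribution $\phi_nm_n$ is $(S_{T-t})_{t\le T}$ under $\phi_n(S_T)\mathbb P_n^{m_n}$. These laws are tight by the Cauchy--Schwarz inequality and the tightness of $\mathbb P_n^{m_n}$. Their finite-dimensional distributions converge by Lemma \ref{lem:rel}(ii).

{\it Mosco convergence.} Let $f_n\to f$ weakly in $L^2$. For the lower bound we may assume that $\Ch_n(f_n)$ is bounded, so that the convergence is strong. Then \eqref{two} gives
\[
\liminf_n\Ch_n(f_n)\ge\frac{\|f\|_2^2-\|P_tf\|_2^2}{2I_{-2K}(t)}\ \xrightarrow{t\to0}\ \Ch(f).
\]
For the upper bound, take any $f_n\to f$ strongly in $L^2$. Again by \eqref{two},
\[
\limsup_n\Ch_n(P^n_tf_n)\le\frac{\|f\|_2^2-\|P_tf\|_2^2}{2I_{2K}(t)}\ \xrightarrow{t\to0}\ \Ch(f).
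\]
So $P^n_{t_n}f_n$ is a recovery sequence if $t_n\to0$ slowly enough.

{\it Forms.} Let $f_n,g_n$ be as in (iii) and let $u\in\D(L)$. Choose $\psi_n\to(1-L)u$ strongly in $L^2$ and put $u_n:=(1-L_n)^{-1}\psi_n$. By Lemma \ref{lem:rel}(ii), $u_n\to u$ strongly in $L^2$. Hence
\[
\Ch_n(u_n)=(\psi_n-u_n,u_n)\to\Ch(u),\qquad\E_n(u_n,g_n)=(\psi_n-u_n,g_n)\to\E(u,g).
\]
The parallelogram identity and the Mosco lower bound for $f_n+u_n$ give $\limsup_n\Ch_n(f_n-u_n)\le\Ch(f-u)$. The constant in \eqref{sector} does not depend on $n$, so
\[
\limsup_n|\E_n(f_n,g_n)-\E(f,g)|\le C'\|f-u\|_{W^{1,2}}
\]
with $C'$ independent of $u$. The right side can be made arbitrarily small. The same proof with $\hat L$ treats $\E_n(g_n,f_n)$.

{\it Spectra.} The resolvents are compact by Lemma \ref{lem:rel}, applied to a constant sequence of spaces. We place all the spaces $L^2(m_n)$ in one Hilbert space, as in \cite{Ko}.

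Choose an orthonormal basis $\{e_k\}$ of $L^2(m)$ consisting of functions in $C(Y)$. Let $k_n$ tend to $\dim L^2(m)$ so slowly that the Gram matrix of $e_1,\dots,e_{k_n}$ in $L^2(m_n)$ tends to the identity in norm. Let $e^n_k$ be their Gram--Schmidt orthonormalization. Define an isometry $J_n:L^2(m_n)\to H:=L^2(m)\oplus\ell^2$ by sending $e^n_k$ to $(e_k,0)$ and the orthogonal complement isometrically into $\{0\}\oplus\ell^2$. Put $Jf:=(f,0)$.

Then $f_n\to f$ strongly if and only if $J_nf_n\to Jf$. Consequently, if $h_n\to h$ weakly in $H$, then $J_n^*h_n\to J^*h$ weakly. Put
\[
R_n:=J_n(1-L_n)^{-1}J_n^*,\qquad R:=J(1-L)^{-1}J^*.
\]
By Lemma \ref{lem:rel}(ii), $R_nh_n\to Rh$ in norm for every such sequence. Since $R$ is compact, this implies $\|R_n-R\|\to0$. Now (iv) follows from the continuity of finite systems of eigenvalues \cite[IV.3.5]{Ka2}.
\end{proof}

\section{Examples}\label{sec:ex}
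\subsection{Sharpness}
\begin{exa}\label{exa}
On the unit sphere $S^2$, let $Z$ be the rotation about the $x_3$-axis with angular speed $\sqrt{N-2}$. Then $\Ric^N_Z\ge0$, and $x_1+ix_2$ is an eigenfunction with eigenvalue $-2+i\sqrt{N-2}$. Taking $f=x_1$ and $g=Lx_1$ shows that the constant $N$ in \eqref{sector} cannot be replaced by anything smaller than $(N+2)/4$.

On a flat torus with constant drift $Z$ we have $\Ric_Z=0$. As $|Z|\to\infty$, the sector constants are unbounded and the laws are not tight. So $N<\infty$ is necessary.
\end{exa}

\subsection{Limits That Are Not RCD Spaces}
The idea is the following. Where $\Ric_Z$ is integrable along enough geodesics, any weight $e^{-V}$ with a lower curvature bound must satisfy $\nabla V=-Z+O(1)$. We construct a limit whose drift has too much circulation for this to hold.

We use the following theorem of Han \cite{Han}. Let $B$ be a small open ball in a complete Riemannian manifold, and let $\mu$ be a measure with support $\overline B$ such that $(\overline B,d,\mu)$ satisfies CD$(K',\infty)$. Then $\mu=e^{-V}{\rm vol}$ with $V$ locally Lipschitz in $B$.

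\begin{proof}[Proof of Theorem \ref{thm:ex}]
{\it Step 1: curvature in coordinates.} Choose coordinates on a ball $B_2\subset\R^\ell$ around a point $o\in M$, with $g_{ij}(0)=\delta_{ij}$. Write $\Delta_0$ for the Euclidean Laplacian. An elliptic operator $a^{ij}\partial_{ij}+\beta^k\partial_k$ equals $\Delta+Z$, where
\begin{equation}\label{drift}
g^{ij}=a^{ij},\qquad Z^k=\beta^k+a^{ij}\Gamma^k_{ij}.
\end{equation}
We perturb $a$ and keep $\beta$ fixed, which is DeTurck's choice of gauge \cite{DeT}. Bochner's formula applied to the coordinate functions gives
\begin{equation}\label{gauge}
\Ric^N_Z(\nabla x^i,\nabla x^j)=\tfrac12a^{kl}\partial_{kl}a^{ij}+Q^{ij}(x,a,\partial a).
\end{equation}
Here $Q$ is smooth and is a polynomial of degree at most two in $\partial a$. The tensor $\Ric_Z$ has the same form.

{\it Step 2: the perturbation.} Let $e=(e_1+e_2)/\sqrt2$ and write $x=x^\parallel e+x^\perp$ with $x^\perp\perp e$. On the convex cone
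\[
\mathcal C:=\{|x^\perp|<x^\parallel/2\}
\]
we have $x^1,x^2>0$. Let $\sigma\ge0$ be a non-zero smooth function on $\R^\ell\setminus\{0\}$ that is homogeneous of degree $-5/4$ and vanishes outside $-\mathcal C$. With $\Phi$ the fundamental solution of $\Delta_0$, put
\[
u(x):=\int\bigl(\Phi(x-y)-\Phi(y)\bigr)\sigma(y)\,dy.
\]
The integral converges. The function $u$ is homogeneous of degree $3/4$, is smooth away from $0$, and satisfies $\Delta_0u=\sigma$. Since $\partial_1\partial_2\Phi(z)$ is a negative multiple of $z^1z^2|z|^{-\ell-2}$, and $x-y\in\mathcal C$ whenever $x\in\mathcal C$ and $\sigma(y)\ne0$, we have
\begin{equation}\label{curl}
\partial_1\partial_2u<0\quad\text{on }\mathcal C.
\end{equation}

For $\delta\in[0,1]$ let $\rho:=(|x|^2+\delta^2)^{1/2}$. Let $u_\delta$ be the mollification of $u$ at scale $\delta$, with $u_0=u$. Then $\Delta_0u_\delta\ge0$, and $|\partial^ku_\delta|\le C\rho^{3/4-k}$ for $k\le2$ by scaling. Also $\Delta_0\rho^{3/2}\ge2\rho^{-1/2}$. Take a cutoff $\chi$ supported in $B_1$ and equal to $1$ on $B_{1/2}$, and put
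\[
a_{\e,\delta}:=a+h,\qquad h:=\e\chi\bigl(u_\delta\,e_1\otimes e_1+\rho^{3/2}\,{\rm Id}\bigr).
\]
Then $|\partial^kh|\le C\e\rho^{3/4-k}$ for $k\le2$, and $a_{\e,\delta}={\rm Id}+O(\rho+\e\rho^{3/4})$. So on $B_{1/2}$ the matrix \eqref{gauge} changes by
\begin{equation}\label{change}
\tfrac12\Delta_0h+O\bigl(\e\rho^{-1/4}+\e^2\rho^{-1/2}\bigr),
\end{equation}
and $\frac12\Delta_0h\ge\e\rho^{-1/2}\,{\rm Id}$ there. For small $\e$, the change is thus at least $\e(\frac12\rho^{-1/2}-C\rho^{-1/4})\ge-C'\e$. Outside $B_{1/2}$ it is $O(\e)$.

Since \eqref{smooth} was strict, the perturbed smooth operators satisfy \eqref{smooth} for small $\e$ and all $\delta\in(0,1]$. As $\delta\to0$, their distances converge uniformly to the distance $d^\e$ defined by $a_{\e,0}$. By the proof of Theorem \ref{thm:cpt}, the diffusions subconverge to a BE$(K,N)$ diffusion $(M,d^\e,P^\e)$. For smooth $f$, Duhamel's formula gives $\|P^\e_tf-P_tf\|_\infty\le C_{f,t}\,\e$. This proves everything except (iii).

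{\it Step 3: the limit metric.} Fix $\e$. From now on $g$ and $Z$ denote the data \eqref{drift} of $a_{\e,0}$, and constants may depend on $\e$. Near $0$ we have
\begin{gather}
\Gamma^k_{ij}=O(|x|^{-1/4}),\qquad\Ric_Z=O(|x|^{-1/2})\ \text{ outside }-\mathcal C,\label{est}\\
Z^\flat=\e\bigl(\tfrac12du-\partial_1u\,dx^1\bigr)+O(1).\label{Z}
\end{gather}
The bound on $\Ric_Z$ follows from \eqref{change}, because $\Delta_0u=0$ outside $-\mathcal C$. Formula \eqref{Z} follows from \eqref{drift}, since $a^{ij}\Gamma^k_{ij}=-\partial_ih^{ik}+\frac12\partial_k{\rm tr}\,h+O(1)$.

Fix a closed square $S\subset\mathcal C$ parallel to the $(x^1,x^2)$-plane. By \eqref{Z}, Green's formula and \eqref{curl}, there is $c>0$ such that
\begin{equation}\label{circ}
\Bigl|\oint_{\partial(\lambda S)}Z^\flat\Bigr|=c\lambda^{3/4}+O(\lambda)\qquad\text{as }\lambda\to0.
\end{equation}

{\it Step 4: consequences of {\rm CD}$(K',\infty)$.} Suppose that $(M,d^\e,\mu)$ satisfies CD$(K',\infty)$ and that $\mu$ has full support. The condition passes to small closed balls away from $o$, because they contain every minimizing geodesic between their points. By Han's theorem, $\mu=e^{-V}{\rm vol}$ on $M\setminus\{o\}$ with $V$ locally Lipschitz. We claim that along every geodesic $\gamma$ avoiding $o$, in the sense of distributions,
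\begin{equation}\label{conv}
(V\circ\gamma)''\ge K'|\dot\gamma|^2-\Ric(\dot\gamma,\dot\gamma).
\end{equation}

We recall the standard argument \cite[Chapters 13, 14 and 17]{V}. Let $\gamma$ have unit speed. Choose a smooth $\varphi$ supported near $\gamma_0$ with $\nabla\varphi(\gamma_0)=\dot\gamma_0$ and ${\rm Hess}\,\varphi(\gamma_0)=0$. For small $\tau$, the maps $\exp(s\nabla\varphi)$, $|s|\le\tau$, move any smooth density concentrated near $\gamma_0$ along the unique Wasserstein geodesic between its endpoints. Let $j_s$ be the Jacobian at $\gamma_0$. Writing the entropy inequality and shrinking the density to $\gamma_0$ gives
\[
V(\gamma_\tau)+V(\gamma_{-\tau})-2V(\gamma_0)-\log j_\tau-\log j_{-\tau}\ge K'\tau^2.
\]
Since $\log j_s=-\frac{s^2}2\Ric(\dot\gamma_0,\dot\gamma_0)+O(|s|^3)$, the symmetric second derivative of the continuous function $V\circ\gamma$ satisfies \eqref{conv} at every point. This implies \eqref{conv}.

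{\it Step 5: the contradiction.} Let $x\in\mathcal C$ and let $v$ be a Euclidean unit vector with $|v^\parallel|\le1/4$. Let $\gamma$ be the geodesic with $\gamma_0=x$ and $\dot\gamma_0=v$. As long as $|\dot\gamma-v|\le1/100$, we have
\[
\gamma_t^\parallel+|\gamma_t^\perp|\ge x^\parallel-|x^\perp|+|t|/2>|t|/2.
\]
So $\gamma_t\notin-\mathcal C$, $\gamma_t\ne0$ and $|\gamma_t|\ge|t|/4$. By \eqref{est}, $|\ddot\gamma_t|\le C|t|^{-1/4}$ in coordinates, which is integrable. A continuity argument gives $\tau>0$, independent of $x\in\mathcal C\cap B_\tau$ and of $v$, such that these bounds hold for $0\le t\le\tau$.

Put $\psi(t):=V(\gamma_t)+\int_0^tZ^\flat(\dot\gamma)\,ds$. By \eqref{conv} and \eqref{est},
\[
\psi''\ge K'|\dot\gamma|^2-\Ric_Z(\dot\gamma,\dot\gamma)\ge-Ct^{-1/2}\qquad\text{on }(0,\tau).
\]
The arc $\gamma([\tau/2,\tau])$ lies in a fixed compact subset of $M\setminus\{o\}$, on which $dV$ and $Z$ are bounded. If $V$ is differentiable at $x$, we conclude that
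\[
(dV+Z^\flat)_x(v)=\psi'(0)\le\frac{\psi(\tau)-\psi(\tau/2)}{\tau/2}+C\le C',
\]
with $C'$ independent of $x$ and $v$. The admissible vectors $v$ form a symmetric set that spans $\R^\ell$. Therefore $|dV+Z^\flat|\le C''$ a.e.\ on $\mathcal C\cap B_\tau$.

Mollify this bound in coordinates and integrate around $\partial(\lambda S)$. The exact part contributes nothing, so $|\oint_{\partial(\lambda S)}Z^\flat|=O(\lambda)$. This contradicts \eqref{circ} and proves (iii).
\end{proof}

\end{document}
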